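# Spectral Stability of the Periodic Travelling Waves of an Extended Reduced Ostrovsky Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smooth periodic travelling waves of an extended reduced Ostrovsky equation are categorized according to their spectral stability, at every amplitude. Unless the equation is one of its two known integrable cases, every such wave is unstable. In each integrable case the stable waves are given by explicit inequalities on the parameter that is already known to determine the shape of the wave.

## 1 Introduction

The equation

$$\partial_x\big(\mathcal D^2u+\tfrac12pu^2+\beta u\big)+q\,\mathcal Du=0,\qquad \mathcal D:=\partial_t+u\partial_x,\tag{1.1}$$

is known as the extended reduced Ostrovsky equation (exROE). Morrison and Parkes [1] obtained it from a shallow water wave equation by a change of independent variables. It is integrable when $p=q$ and when $p=2q$, the two cases singled out by the Painlevé analysis in [2]. For $p=q=\pm1$ and $\beta=0$ its solutions include those of the reduced Ostrovsky equation (ROE).

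Parkes [3] found the travelling waves of speed $v$ under three restrictions: $p+q\neq0$, $qv\ne\beta$, and the vanishing of a constant of integration. He sorted them by shape, using an elliptic parameter $m$ and one further parameter $\psi$. With

$$\psi_1=\frac{1+m}{\sqrt{m^2-m+1}},\qquad \psi_3=\frac{1-2m}{\sqrt{m^2-m+1}},\qquad \psi_0=\frac{m-2}{\sqrt{m^2-m+1}},$$

the periodic waves $(0<m<1)$ are smooth when $\psi>\psi_1$ or $\psi<\psi_3$. Stepanyants [4] used the phase plane to remove restrictions from this classification of shapes.

Neither paper decides which waves are stable, and the stability results that we know concern only the ROE. They give spectral stability to co-periodic perturbations [5, 6], and orbital stability to subharmonic perturbations for small waves, with numerical evidence for larger ones [7].

The aim of the present paper is to decide the spectral stability of every smooth periodic wave. We assume only that $q\neq0$ and $p+q\ne0$. The definition of $\psi$ is extended to all these waves in Section 2.

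**Theorem.** *The smooth periodic waves of* (1.1) *are categorized as follows.*

| Equation | Spectrally stable waves |
|---|---|
| $p=2q$ | exactly those with $\psi>\psi_1$ or $\psi_0\le\psi<\psi_3$ |
| $p=q$ | exactly those with $\psi>\psi_1$ or $-1\le\psi\le-\frac12\psi_1$ |
| all other $p,q$ | none |

*In the last case the unstable spectrum of every wave is unbounded.*

The instability comes from collisions of modes of opposite Krein signature, a mechanism described in [8, 9]. The difficulty is to show, at any amplitude, that these collisions cannot all be harmless. For this we use the monodromy about the complex poles of the wave. The idea of using complex monodromy goes back to Ziglin [10] and to the characterization of elliptic finite-gap potentials by Gesztesy and Weikard [11]. For $p=2q$ we use squared eigenfunctions, as Bottman and Deconinck [12] did for the KdV equation.

In Section 2 we describe the waves and linearize about them. In Section 3 we find what stability implies at high frequency. In Section 4 we prove the Theorem. Examples and conclusions follow in Sections 5 and 6, and two estimates are proved in the appendices.

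## 2 The periodic waves and the linearized equation

Let $u=U(\chi)$, $\chi=x-vt$, be smooth, periodic and nonconstant, and put $y=U-v$. One integration gives

$$y(yy_\chi)_\chi+\tfrac12(p+q)y^2+(pv+\beta)y=C.\tag{2.1}$$

The function $y$ has no zero. Otherwise $C=0$, and a second integration gives $y_\chi^2=-(pv+\beta)-(p+q)y/3$ wherever $y\neq0$. Then $y_{\chi\chi}=-(p+q)/6$ there, and by continuity $y_{\chi\chi}$ is constant, which is impossible.

As in [3], we define $\zeta$ by $d\chi=y\,d\zeta$. A prime denotes $d/d\zeta$. The function $W=(p+q)y+pv+\beta$ satisfies $W''+W^2/2=\text{const}$. Hence, after a translation,

$$W=-12\wp(\eta),\qquad \eta:=\zeta-i\tau,$$

where $\wp$ has periods $T>0$ and $2i\tau$, $\tau>0$. We set $\psi=(pv+\beta)/\sqrt{12g_2}$, which agrees with [3] for the waves considered there.

By the scaling $(x,t,u,\beta)\to(kx,t/k,k^2u,k^2\beta)$ we may take $g_2=3$. Then $\gamma:=g_3\in(-1,1)$, and the roots of $4e^3-3e-\gamma$ are

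$$e_1=-\tfrac12\psi_0,\qquad e_2=-\tfrac12\psi_3,\qquad e_3=-\tfrac12\psi_1,\qquad -1<e_3<-\tfrac12<e_2<\tfrac12<e_1<1,$$

where $m=(e_2-e_3)/(e_1-e_3)$. Now $(p+q)y=-6(2\wp+\psi)$, and $\wp$ ranges over $[e_3,e_2]$ for real $\zeta$. So the smooth waves are exactly those with $\psi>\psi_1$ or $\psi<\psi_3$. We write

$$\sigma=\frac q{p+q},\qquad b=-\frac qT\int_0^Ty\,d\zeta\neq0 .$$

Consider perturbations $e^{\lambda t}\varphi(\chi)$. The *spectrum* is the set of $\lambda$ for which the linearized equation has a bounded solution $\varphi\not\equiv0$. By Floquet theory this is also the spectrum for perturbations in $L^2(\mathbb R)$. The wave is *stable* if there is no spectrum in $\operatorname{Re}\lambda>0$.

Put $\varphi=e^{-\lambda\zeta}f/y$. Apart from the factor $e^{\lambda(t-\zeta)}$, the variation of $\mathcal Du$ is $G=f'/y$. That of $\mathcal D^2u+\frac12pu^2+\beta u$ is $H=G'+\mathcal Vf$, where $\mathcal V=(y''/y+py+6\psi)/y$. Thus

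$$f'=yG,\qquad G'=H-\mathcal Vf,\qquad H'=\lambda H-qyG.\tag{2.2}$$

Let $A(\lambda)$ be translation by $T$ on the solution space $V$ of (2.2). Its eigenvalues $a$ are the *multipliers*, and $\det A=e^{\lambda T}$. Then $\lambda$ is in the spectrum precisely when $\mu:=e^{-\lambda T}a$ has modulus one for some multiplier.

Since $y$ is real and even, $A(\bar\lambda)=\overline{A(\lambda)}$ and $A(-\lambda)$ is conjugate to $A(\lambda)^{-1}$. The function $Z=H+qf$ satisfies $Z'=\lambda H$. For $\lambda=i\omega$ with $\omega$ real and nonzero, it follows that the Hermitian form

$$\Omega=|Z|^2-2q\omega\operatorname{Im}(f\bar G)$$

is independent of $\zeta$. This form has signature $(2,1)$ and is preserved by $A$.

Finally, put $f=yF'-y'F$. Using $y'''=-Wy'$, we find that $Z=F'''+WF'$ and that (2.2) becomes

$$(F'''+WF')'=\lambda H,\qquad H=F'''+\big((1-\sigma)W+6\sigma\psi\big)F'+\sigma W'F.\tag{2.3}$$

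So $V$ is also the solution space of (2.3) modulo the solution $F=y$.

## 3 High-frequency behaviour

### 3.1 Formal multipliers

The matrix of (2.2) is $\operatorname{diag}(0,0,\lambda)+A_0(\zeta)$. Formal block diagonalization in powers of $1/\lambda$ [13] is algebraic at each step, so it preserves periodicity in $\zeta$. By Duhamel's formula, in any strip $|\operatorname{Re}\lambda|\le R$ and for every $N$, the matrix $A$ is conjugate by a matrix $I+O(1/\lambda)$ to

$$\operatorname{diag}(\hat S,\hat a_1)+O(\lambda^{-N}),\qquad \hat a_1=\exp\big(\lambda T+bT/\lambda+\cdots\big).\tag{3.1}$$

Here $\hat S$ is an invertible $2\times2$ power series in $1/\lambda$, and $\log\hat a_1$ is real and odd in $\lambda$. Formal series are always understood to be truncated at a sufficiently high order. After multiplication by $e^{-\lambda T}$, (3.1) holds throughout $\operatorname{Re}\lambda\ge0$.

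Letting $\lambda\to+\infty$ shows that no constant $\mu$ of modulus one is an eigenvalue of $e^{-\lambda T}A$ for all $\lambda$. By Hurwitz's theorem an unstable point of the spectrum therefore persists when the wave is varied. Hence *a limit of stable waves is stable*, provided that it is smooth and periodic.

The following is proved in Appendix A.

**Lemma 1.** *A polynomial in $\lambda$ and the entries of $A(\lambda)$ vanishes identically if it is $O(|\lambda|^{-N})$ on the imaginary axis for every $N$.*

**Lemma 2.** *The multipliers are distinct except for isolated $\lambda$. The eigenvalues $\hat a_2,\hat a_3$ of $\hat S$ are distinct power series in $1/\lambda$.*

*Proof.* Suppose that the discriminant of the characteristic polynomial of $A$ vanishes identically. The large multiplier, which is simple for large positive $\lambda$, is then a rational function of the coefficients. So it is entire, free of zeros and of exponential type, and it must equal $e^{c\lambda+c'}$. This contradicts $b\neq0$.

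By Lemma 1, $\hat d=(\operatorname{tr}\hat S)^2-4\det\hat S$ is therefore a nonzero series. The symmetry $\lambda\to-\lambda$ shows that $\hat d/\det\hat S$ is even, so $\sqrt{\hat d}$ is a power series in $1/\lambda$. ∎

There is consequently a basis $\Psi_1,\Psi_2,\Psi_3$, polynomial in $1/\lambda$, in which

$$A=\operatorname{diag}(\hat a_1,\hat a_2,\hat a_3)+O(\lambda^{-N}).$$

Its condition number grows like a power of $|\lambda|$ that does not depend on $N$.

### 3.2 A consequence of stability

**Proposition 3.** *Suppose that the spectrum in $\operatorname{Re}\lambda>0$ is bounded or empty. Then $\hat a_2$ and $\hat a_3$ are formally unimodular on the imaginary axis. Moreover there are real numbers*

$$\omega_n=(2\pi n+\theta_0)/T+O(1/n),\qquad n\ge n_0,$$

*such that $A(i\omega_n)$ has a two-dimensional eigenspace. For a suitable labelling, the remaining multiplier is simple and equals $\hat a_2(i\omega_n)+O(n^{-N})$ for every $N$.*

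*Proof.* Formally $|\hat a_2\hat a_3|=1$ on the imaginary axis. Suppose that $|\hat a_2(i\omega)|>1+\omega^{-K}$ for some $K$ and all large $\omega$. Choose a large $\omega$ for which $\omega T$ stays away from the arguments of $\hat a_2(\infty)$ and $\hat a_3(\infty)$.

On the segment $\lambda\in i\omega+[0,R]$, the two multipliers close to $\hat a_2,\hat a_3$ are then separated from the other one. The larger of their two values of $|\mu|$ exceeds one at the left end. It is less than one at the right end if $R$ is large. This gives unstable spectrum at arbitrarily large $\omega$, a contradiction. So both series are unimodular.

The entries $\Omega_{jk}=\Omega(\Psi_j,\Psi_k)$ are Laurent polynomials in $\omega$. Invariance of $\Omega$ under $A$ shows that those with $j\ne k$ vanish to arbitrarily high order. Also $\Omega_{11}\to1$, if $\Psi_1\to(0,0,1)$. Since the signature is $(2,1)$, the series $\Omega_{22}$ and $\Omega_{33}$ are nonzero and have opposite signs. Choose the labels so that $b\,\Omega_{33}>0$ for large positive $\omega$.

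Write $e^{-i\omega T}\hat a_j(i\omega)=e^{i\theta_j(\omega)}$. Then

$$\frac{d\theta_1}{d\omega}\sim \frac{bT}{\omega^2},\qquad \frac{d\theta_3}{d\omega}=-T+O(\omega^{-2}).\tag{3.2}$$

The equation $\theta_1=\theta_3+2\pi n$ has a real root of the form stated for $\omega_n$. Take a complex disc of radius $n^{-K}$ about this root, with $K$ so large that $\hat a_2$ is separated there from $\hat a_1$ and $\hat a_3$. Then take $N\gg K$.

Let $L(\omega)=-i\log(e^{-i\omega T}A)$ on the spectral subspace of the two colliding multipliers. Let $\tilde\Psi_1,\tilde\Psi_3$ be the spectral projections of $\Psi_1,\Psi_3$ onto this subspace. In this basis

$$L=\operatorname{diag}(\theta_1,\theta_3+2\pi n)+O(n^{-N}).$$

For real $\omega$ the operator $L$ is $\Omega$-self-adjoint, so the quotients $h_j=\Omega(L\tilde\Psi_j,\tilde\Psi_j)/\Omega(\tilde\Psi_j,\tilde\Psi_j)$ are real. They extend analytically to the disc and, by Cauchy's estimate, satisfy (3.2) near its centre. Hence $h_1=h_3=:\theta$ at a real point $\omega_n$ very close to the centre.

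By Rouché's theorem, $\det(L(\omega)-\theta)$ has two zeros near the centre, and each gives a point $i\omega$ of the spectrum. The determinant is real for real $\omega$, so a nonreal zero would produce unstable spectrum. For large $n$ the zeros are therefore real.

For real $\omega$, the Hermitian matrix $\mathcal G_{jk}=\Omega((L-\theta)\tilde\Psi_j,\tilde\Psi_k)$ has determinant

$$\Omega(\tilde\Psi_1,\tilde\Psi_1)\,\Omega(\tilde\Psi_3,\tilde\Psi_3)\,(h_1-\theta)(h_3-\theta)-|\mathcal G_{13}|^2 .$$

By (3.2) and the labelling, the first term is negative except at $\omega_n$. So the zeros are at $\omega_n$, and $\mathcal G(\omega_n)=0$. This says that $L(\omega_n)$ is scalar. ∎

## 4 Categorization of the waves

### 4.1 Preliminaries

In this subsection and the next we assume that $p\neq q$ and $p\neq 2q$, that is, $\sigma\neq\frac12,\frac13$.

Equation (2.3) has a regular singular point at $\eta=0$, where $W=-12\eta^{-2}+O(\eta^2)$. For $F=\eta^n$, its left side minus its right side is

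$$n(n+2)(n-3)(n-5)\eta^{n-4}-\lambda Q(n)\eta^{n-3}-6\lambda\sigma\psi n\,\eta^{n-1}+O(\eta^n),$$

where $Q(n)=(n+2)(n^2-5n+12\sigma)$. The exponent $-2$ belongs to $y$. The other exponents give a Frobenius basis $F_0,F_3,F_5$ of $V$, which is entire in $\lambda$.

The coefficient of $\eta^3\log\eta$ in $F_0$, and that of $\eta^5\log\eta$ in $F_3$, are nonzero numerical multiples of

$$\lambda^3Q(0)Q(1)Q(2)\propto\lambda^3\sigma(3\sigma-1)(2\sigma-1),\qquad \lambda^2Q(3)Q(4)\propto\lambda^2(2\sigma-1)(3\sigma-1),$$

respectively. So for $\lambda\ne0$ the monodromy $M$ about this pole is a single unipotent Jordan block. Let $V_0=\langle F_3,F_5\rangle$, and let $\ell$ be the functional with kernel $V_0$ and $\ell(F_0)=1$. The vectors fixed by $M$ are the multiples of $F_5$, and the covectors fixed by $M$ are the multiples of $\ell$.

We regard $V$ as a space of solutions in the strip $|\operatorname{Im}\zeta|<\tau$. Let $B$ be translation by $2i\tau$, with continuation across the segment from $i\tau$ to $i\tau+T$. The commutator of the two translations is a loop about the pole. With the appropriate orientation,

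$$MA=B^{-1}AB.\tag{4.1}$$

Define the entire functions

$$w_1(\lambda)=\ell(AF_5),\qquad w_2(\lambda)=e^{\lambda T}\ell(A^{-1}F_5).$$

The Cayley–Hamilton theorem and $\ell(F_5)=0$ give, for any $a$,

$$\ell\big(\operatorname{adj}(a-A)F_5\big)=w_2+aw_1.\tag{4.2}$$

**Lemma 4.** *Let $\lambda\neq0$ and let the multipliers be distinct.*

(i) *The numbers $w_1,w_2$ are not both zero.*

(ii) *No multiplier has right and left eigenvectors $\Psi,\Psi^*$ with $\ell(\Psi)=\Psi^*(F_5)=0$.*

*Proof.* (i) If both vanish, then $\ell(A^kF_5)=0$ for all $k$. So the $A$-invariant subspace $V'$ generated by $F_5$ is either $\langle F_5\rangle$ or $V_0$. It is also invariant under $M$, and $MA$ has the same eigenvalues on it as $A$. By (4.1) and the distinctness of the multipliers, $BV'=V'$.

The map $F\mapsto Z$ is injective on $V$. Consider the Wronskian of the functions $Z$ belonging to a basis of $V'$. It is nonzero and single valued, and each period multiplies it by a constant. At the pole $Z[F_5]=O(\eta^3)$ and $Z[F_3]=-30+o(1)$, so the Wronskian is entire and vanishes there. Its logarithmic derivative is then an elliptic function whose residues have positive sum, which is impossible.

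(ii) Suppose otherwise. Choose a basis $(\Phi,\Psi,F_5)$ with $\Psi^*(\Phi)=0$. In this basis $M$ is lower unitriangular with $M_{21}M_{32}\ne0$, and $A$ splits into blocks on $\langle\Psi\rangle$ and $\langle\Phi,F_5\rangle$. By (4.1), $MA$ and $A$ have equal traces, and so do their inverses. Hence

$$M_{31}A_{13}=0,\qquad (M_{21}M_{32}-M_{31})(A^{-1})_{13}=0 .$$

In a $2\times2$ block, $A_{13}$ and $(A^{-1})_{13}$ vanish together. So both vanish, which contradicts (i). ∎

### 4.2 Waves with $p\ne q$ and $p\neq2q$

Suppose that the unstable spectrum is bounded or empty. We derive a contradiction from Proposition 3.

At $\lambda=\pm i\omega_n$, the conjugate operators $A$ and $MA$ have two-dimensional eigenspaces for the same eigenvalue. These intersect, and a common vector is fixed by $M$. Thus $F_5$ is an eigenvector of $A$ for the double multiplier. The same argument in the dual space shows that $\ell$ is a left eigenvector for that multiplier. In particular

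$$w_1(\pm i\omega_n)=w_2(\pm i\omega_n)=0.$$

Near each of these points let $a_2(\lambda)$ be the simple multiplier, with analytic right and left eigenvectors $\Psi,\Psi^*$. By (4.2), $w_2+a_2w_1$ is an analytic multiple of $\ell(\Psi)\Psi^*(F_5)$. Both factors vanish at the point, so $w_2+a_2w_1$ has a *double* zero there.

In Appendix B we show that the zeros $\pm i\omega_n$ account for all the exponential growth of $w_1$ and $w_2$. More precisely,

$$w_j=e^{\lambda T/2}P(\lambda)k_j(\lambda),\qquad P(\lambda)=\prod_{n\ge n_0}\Big(1+\frac{\lambda^2}{\omega_n^2}\Big),\tag{4.3}$$

where $k_1,k_2$ are polynomials. The double zeros give $k_2+a_2k_1=0$ at every $\pm i\omega_n$. By Lemma 4(i), $k_1\not\equiv0$.

The rational function $\rho=-k_2/k_1$ therefore has the expansion $\hat a_2$ at infinity, and it is unimodular on the imaginary axis. It has real coefficients, because $\rho(-i\omega_n)=\overline{\rho(i\omega_n)}$. By (3.1) and Lemma 1, $k_1^3\det(\rho-A)\equiv0$. So $\rho(\lambda)$ is a multiplier for all $\lambda$.

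The matrix $J=\operatorname{adj}(\rho-A)$ has rank one except at isolated points, and (4.2) gives $\ell(JF_5)\equiv0$. Hence either $\ell J\equiv0$ or $JF_5\equiv0$. We show that these two alternatives are equivalent.

Let $\tilde M$ and $\tilde\ell$ be the analogues of $M$ and $\ell$ at the pole $\zeta=-i\tau$. Complex conjugation exchanges the two poles, so $\ell J\equiv0$ if and only if $\tilde\ell J\equiv0$.

For imaginary $\lambda$, the constant $\Omega(\Phi_1,\Phi_2)$ continues analytically as a bilinear expression in $\Phi_1(\zeta)$ and $\overline{\Phi_2(\bar\zeta)}$. Taking $\zeta$ round $-i\tau$ takes $\bar\zeta$ round $i\tau$. So $\Omega(\cdot,F_5)$ is fixed by $\tilde M$, and it is a nonzero multiple of $\tilde\ell$. If $\Psi$ is the eigenvector for $\rho$, the left eigenvector is $\Omega(\cdot,\Psi)$. Thus $\tilde\ell J=0$ and $JF_5=0$ both say that $\Omega(\Psi,F_5)=0$.

Both alternatives therefore hold, contrary to Lemma 4(ii). This proves the last line of the table, and the unboundedness of the unstable spectrum.

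### 4.3 Waves with $p=2q$

Let $\sigma_W,\zeta_W$ be the Weierstrass functions, and put

$$\Lambda_\alpha(\eta)=\frac{\sigma_W(\eta+\alpha)}{\sigma_W(\eta)\sigma_W(\alpha)}e^{-\zeta_W(\alpha)\eta},\qquad \nu(\alpha)=\frac{2\alpha}T\zeta_W\Big(\frac T2\Big)-\zeta_W(\alpha).$$

We use the following classical facts [14]:

$$\Lambda_\alpha''=(2\wp+\wp(\alpha))\Lambda_\alpha,\qquad \frac{\Lambda_\alpha'}{\Lambda_\alpha}=\frac{\wp'-\wp'(\alpha)}{2(\wp-\wp(\alpha))}.$$

The multiplier of $\Lambda_\alpha$ is $e^{T\nu(\alpha)}$. The function $\operatorname{Re}\nu$ is doubly periodic, vanishes when $\operatorname{Re}\alpha=0$ or $T/2$, and is nonzero for real $\alpha\in(0,T/2)$.

For $\sigma=\frac13$ and $F=\Lambda_\alpha^2$, these formulas give $Z=4\wp'(\alpha)F$ and $H=(4\wp(\alpha)+2\psi)F'$. So $F$ solves (2.3), with multiplier $e^{2T\nu(\alpha)}$, when

$$\lambda=\frac{2\wp'(\alpha)}{2\wp(\alpha)+\psi}.$$

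Let $\psi\ne\psi_0$. Then $\lambda$ is an elliptic function of $\alpha$ of degree three. For generic $\lambda$ the three solutions give three distinct eigenlines in $V$, so all the multipliers are obtained in this way.

The function $h=\log|\mu|=T\operatorname{Re}(2\nu-\lambda)$ is odd, and it vanishes on the circles $\operatorname{Re}\alpha=0$ and $\operatorname{Re}\alpha=T/2$. The poles of $2\nu$ and $\lambda$ at $\alpha=0$ cancel. So $h$ is harmonic on the torus except at the points $\pm\alpha_0$ where $\wp=-\psi/2$. Near these,

$$h=-T\operatorname{Re}\frac1{\alpha\mp\alpha_0}+O(1).$$

If $\psi>\psi_1$ or $\psi_0<\psi<\psi_3$, both points lie on the same boundary circle of the annulus $0<\operatorname{Re}\alpha<T/2$. The two singular terms have the same sign in the annulus, so $h\neq0$ there by the maximum principle. Thus $|\mu|=1$ only on the two circles, where $\lambda$ is imaginary. These waves are stable, and so is their limit $\psi=\psi_0$.

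If $\psi<\psi_0$, then $\alpha_0\in(0,T/2)$, and the zero set of $h$ accumulates at $\pm\alpha_0$. Along it $\operatorname{Re}\lambda\to\pm2\nu(\alpha_0)\ne0$. These waves are unstable.

### 4.4 Waves with $p=q$

**The multipliers.** For $\sigma=\frac12$, (2.3) says that

$$\mathcal LF:=F'''-12\wp F'-\lambda(F''-6\wp F+3\psi F)$$

is constant. Since $\mathcal Ly$ is a nonzero multiple of $\lambda(\psi^2-1)$, we may identify $V$ with $\ker\mathcal L$ when $\lambda\neq0$ and $\psi^2\neq1$. The value $\psi=1$ does not give a smooth wave, and we treat $\psi=-1$ as a limit.

Try $F=-(e^{\kappa\eta}\Lambda_\alpha)'$, which has multiplier $e^{T(\kappa+\nu(\alpha))}$. Put

$$X=\kappa^2-\wp(\alpha),\qquad z=\kappa^3-3\kappa\wp(\alpha)-\wp'(\alpha),\qquad \xi=X+\psi .$$

Then

$$F=\eta^{-2}-\tfrac12X-\tfrac13z\eta-\big(\tfrac12\kappa z-\tfrac38X^2+\tfrac9{40}\big)\eta^2+\cdots,$$

and the principal part of $\mathcal LF$ is

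$$(4z-3\lambda\xi)\eta^{-2}+(12\kappa z-9X^2+9-2\lambda z)\eta^{-1}.$$

An entire function with the same Floquet factors as $F$ is zero. Hence $\mathcal LF=0$ when

$$z=\tfrac34\lambda\xi,\qquad \kappa=\frac\lambda6+\frac{X^2-1}{\lambda\xi}.$$

With $l=\lambda^2/6$, the relation $\wp'(\alpha)^2=4\wp(\alpha)^3-3\wp(\alpha)-\gamma$ now becomes

$$4(l\xi+X^2-1)^2-36X\xi(l\xi+X^2-1)+27l\xi^3+8\xi(4X^3-3X+\gamma)=0.$$

Put $Y=-1/\xi$, $d=1-\psi^2$ and $r=4\psi^3-3\psi-\gamma$. After multiplication by $Y^3$ the last equation is $\Theta=0$, where

$$\Theta=4d^2Y^3+(8dl+20\psi d+8r)Y^2+4(l^2+5\psi l+3\psi^2+1)Y+l+4\psi.\tag{4.4}$$

Equivalently,

$$\Theta=s+R(s)Y+8rY^2,\qquad s=l+4\psi+dY,\qquad R(s)=4s^2-12\psi s+3d.\tag{4.5}$$

For generic $\lambda$ the three roots $Y$ correspond to the three eigenlines of $A$. For imaginary $\lambda$, the symmetry $F(\zeta)\to\overline{F(-\bar\zeta)}$ sends $(Y,a)$ to $(\bar Y,1/\bar a)$. So, for generic $l<0$, *a multiplier is unimodular exactly when its root $Y$ is real.*

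At $l=0$ the roots correspond to those of $\psi X^3-X^2-(3\psi+2\gamma)X-(2\gamma\psi+1)$. The discriminant of this cubic is $4(1-\gamma^2)\Delta$, where

$$\Delta=27\psi^4-18\psi^2-8\gamma\psi-1 .$$

**The branch $\psi<\psi_3$.** Here $b<0$. The spectral radius of $e^{-\lambda T}A$ is bounded and subharmonic in $\operatorname{Re}\lambda>0$, and it is less than one for large positive $\lambda$.

If it equals one on the whole imaginary axis, then it is less than one in the half-plane, and the wave is stable. Otherwise it exceeds one somewhere on the axis, so by continuity it equals one somewhere in the half-plane. Thus the wave is stable exactly when $\Theta$ has only real roots for all $l\le0$. There are four cases.

(a) *Let $-1<\psi\le e_3$.* Then $d>0$, $r\le0$ and $\psi<-\frac12$. At $Y_b=1/(1-\psi)$, for $l\le0$,

$$\Theta=4Y_bl^2+9(1+3\psi)Y_bl+8(1-\gamma)Y_b^2>0 .$$

The value $s=(\psi-1)/2$ corresponds to a point $Y>Y_b$. There $R=4(1-\psi)(1+2\psi)<0$, so $\Theta<0$ by (4.5). All three roots are therefore real. These waves are stable, and so is their limit $\psi=-1$.

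(b) *Let $\psi<-1$ or $e_3<\psi<e_2$.* Then $r/d>0$. By (4.5), as $l\to-\infty$ two roots satisfy $s^2\sim2rl/d<0$. They are not real, so the wave is unstable.

(c) *Let $e_2\le\psi<-\frac13$.* Take $l=-3(1+3\psi)^2/(4+8\psi)<0$. Then

$$\Theta=4d^2(Y-Y_0)^2(Y-Y_1)+8(1-\gamma)Y^2,$$

$$Y_0=\frac1{4+8\psi},\qquad Y_1=\frac{(1+2\psi)(3+5\psi)}{(1-\psi)(1+\psi)^2}.$$

We have $0<Y_1<Y_0$, since $Y_1-Y_0$ has the sign of $(1+3\psi)(27\psi^2+34\psi+11)$. There is no root $Y\ge Y_1$. There is exactly one root in $(0,Y_1)$, and it is simple, because $(Y_0-Y)^2(Y_1-Y)/Y^2$ has negative derivative there. There is no root $Y\le0$, because $r\le0$ and the coefficients in (4.4) alternate in sign. So two roots are not real, and the wave is unstable.

(d) *Let $-\frac13\le\psi<\psi_3$.* If $\psi\le0$, then

$$\Delta=(\psi-1)(3\psi+1)^3+8(1-\gamma)\psi<0.$$

If $\psi>0$, then $e_2<-\psi/2<e_1$, so $\gamma>(3\psi-\psi^3)/2$ and $\Delta<(\psi^2-1)(31\psi^2+1)<0$. In both situations two roots are nonreal for small $l$, and the wave is unstable.

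**The branch $\psi>\psi_1$.** Here $\psi>1$, $d<0$, $r>0$ and $\Delta>0$. Let $E$ be the compact curve defined by (4.5). The discriminant of (4.5) with respect to $Y$ is the quartic $D(s)=R^2-32rs$. It satisfies $D(0)>0$ and

$$D\big(\tfrac{\psi-1}2\big)=-16(\psi-1)(1-\gamma)<0,\qquad D\big(\tfrac{\psi+1}2\big)=16(\psi+1)(1+\gamma)>0 .$$

Also $D<0$ at the positive zero $s_+$ of $R$, and $s_+>(\psi+1)/2$. So $D$ has four simple real zeros, and $E$ has genus one and two real components.

One component is bounded. It lies over an interval in $(0,s_+)$, so $Y>0$ on it. For $Y>0$ and $l\geq0$,

$$\Theta=4Y(l+dY)^2+(1+20\psi Y)l+(12\psi^3-4\psi-8\gamma)Y^2+4(3\psi^2+1)Y+4\psi>0 .$$

Hence $l<0$ on this component. Since $\Delta>0$, the function $l$ has three simple real zeros, which must lie on the other component. That component also carries the poles of $l$. One is simple. The other is double, and there $l\sim ds^2/(2r)$.

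The double cover $\Gamma$ of $E$ given by $\lambda^2=6l$ has four branch points, so it has genus three. The involution $(\lambda,Y)\to(-\bar\lambda,\bar Y)$ fixes four ovals. Two lie over the bounded component, and two lie over the two arcs of the other component on which $l\le0$. By Klein's theorem, if an antiholomorphic involution of a curve of genus $g$ fixes $g+1$ ovals, then they divide the curve into two halves that the involution exchanges [15]. Call these halves $\Gamma_\pm$.

The function $h=\log|\mu|$ is harmonic on $\Gamma$ where $\lambda$ is finite, and it vanishes on the ovals. Locally $\log a=T(\kappa+\nu(\alpha))$ is meromorphic on $\Gamma$, so (3.1) determines its behaviour at the three points over $\lambda=\infty$. The point over the simple pole is the one fixed by $\lambda\to-\lambda$, and there $h\to0$. At the other two points, which lie on an oval,

$$h=-T\operatorname{Re}\lambda+O(1).$$

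The map $(\lambda,Y)\to(\bar\lambda,\bar Y)$ preserves $h$. It exchanges these two points, because $s/\lambda$ has imaginary limits there. It preserves each of $\Gamma_\pm$, because it fixes the points with large real $\lambda$ near the remaining point over infinity.

The two singularities of $h$ therefore have the same sign in $\Gamma_+$. By the maximum principle $h\neq0$ in $\Gamma_+$, and likewise in $\Gamma_-$. Thus $|\mu|=1$ only on the ovals, where $\lambda$ is imaginary, and the wave is stable. This completes the proof of the Theorem. ∎

## 5 Examples

### 5.1 Example 1

Take $p=q=1$ and $\beta=0$. The smooth periodic waves of the ROE have $\psi=-1$ [3, Section 5.1]. They are stable as solutions of the exROE for every $m$. They lie on the boundary of the stable set, since any slightly smaller $\psi$ gives an unstable wave. They also lose stability under an arbitrarily small change of $p/q$.

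### 5.2 Example 2

Section 5.2 of [3] treats a family with $p=q=1$ and $m=\frac12$ for which $\psi=1+\beta/\sqrt3$. Here $\psi_1=\sqrt3$ and $\psi_3=0$. The smooth members are stable exactly when

$$\beta>3-\sqrt3\qquad\text{or}\qquad -2\sqrt3\le\beta\le-\tfrac32-\sqrt3 .$$

So the smooth humps in Fig. 3 of [3], with $\beta=2.1$, are stable, whereas those in Fig. 8, with $\beta=-3$, are unstable.

## 6 Conclusion

For $q\neq0$ and $p+q\ne0$, the spectral stability of a smooth periodic wave of the exROE is decided by $p/q$, $m$ and $\psi$. Stable waves exist exactly in the two integrable cases.

The instabilities found here are with respect to bounded or localized perturbations. By the persistence argument in Section 3.1, $\mu$ may be taken to be a root of unity, so they also occur for perturbations whose period is some multiple of the wavelength. We have not treated co-periodic perturbations separately. Nor have we considered nonlinear stability, the singular waves, or the case $p+q=0$.

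## Appendix A

Here we prove Lemma 1. Expand $A$ in its Dyson series in $A_0$. Between successive factors of $A_0$, the propagator over a length $\delta$ is

$$\operatorname{diag}(1,1,0)+e^{\lambda\delta}\operatorname{diag}(0,0,1).$$

Consider a term with $j\geq1$ intervals of the first kind and $j'\geq 1$ intervals of the second kind, the latter of total length $t$. Rescale the two sets of lengths to unit simplices. The term becomes $\int_0^Tk(t)e^{\lambda t}dt$, where $k$ is $(T-t)^{j-1}t^{j'-1}$ times an integral of products of matrices $A_0(ct+c'(T-t))$ with $c,c'\in[0,1]$.

Since $A_0$ is analytic and bounded in a strip, $k$ is analytic in a fixed complex neighbourhood of $[0,T]$. It is bounded there by $C^{j+j'}/((j-1)!\,(j'-1)!)$. There are at most $2^{j+j'}$ arrangements of the intervals, so the sum converges. Including the terms with intervals of one kind only, every entry of $A$ has the form

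$$c_0+c_1e^{\lambda T}+\int_0^Tk(t)e^{\lambda t}dt,$$

with $k$ analytic on $[0,T]$.

By convolution, a polynomial in $\lambda$ and these entries is the Laplace transform of a compactly supported distribution. Apart from terms supported at the points $jT$, this distribution is analytic on each closed interval $[jT,(j+1)T]$. Rapid decay on the imaginary axis makes it a $C^\infty$ function. It vanishes for $t<0$, and hence on each interval in turn.

## Appendix B

Here we prove (4.3). On the segment from $i\tau$ to $i\tau+T$, let $\delta$ be the distance to the nearer pole. By (2.3) and $H'=\lambda H-q(yF''-y''F)$, the vector $(F,\delta F',\delta^2F'',\delta^3H)$ satisfies a system with matrix

$$\operatorname{diag}(0,0,0,\lambda)+O(1/\delta).$$

By Gronwall's inequality, the propagator between the two points with $\delta=1/|\lambda|$ is bounded by $C|\lambda|^K(1+|e^{\lambda T}|)$. The backward propagator has the same bound with $-\lambda$ in place of $\lambda$.

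Near a pole, use $\lambda\eta$ as the variable. The coefficients are then holomorphic in $1/\lambda$ at $0$. So the change of basis to $(y,F_0,F_3,F_5)$ and its inverse are bounded by powers of $|\lambda|$. It follows that

$$|w_1|+|w_2|\le C(1+|\lambda|)^{K}(1+|e^{\lambda T}|).$$

Put $\theta=\theta_0/2\pi$ and $\varsigma=\lambda T/2\pi i$, and consider the circles $|\varsigma|=n+\theta+\frac12$. If the errors $O(1/n)$ in the $\omega_n$ were absent, $P$ would be a constant multiple of the reciprocal of a product of two gamma functions, with arguments $n_0+\theta\pm\varsigma$. The errors change $|P|$ on these circles only by a factor bounded above and below, because $\sum_j j^{-1}|j+\theta\pm\varsigma|^{-1}$ is bounded there. Stirling's formula therefore gives

$$|P|\ge c|\lambda|^{-K}e^{T|\operatorname{Re}\lambda|/2}$$

on the circles. The entire functions $e^{-\lambda T/2}w_j/P$ thus have polynomial growth, and so they are polynomials.
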